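\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\Mull}{\mathsf{M}}
\newcommand{\HC}{\mathsf{R}}
\newcommand{\rHC}{{}^*\mathsf{R}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Sp}{\mathrm{Sp}}

\title{Alvis--Curtis Duality and the Generalized Mullineux Involution\\ via Symmetric Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dudas and Jacon proved that Alvis--Curtis duality permutes the simple unipotent modules of $\GL_n(q)$ in non-defining characteristic by a generalized Mullineux involution. We give a short proof, for all $n$, $q$ and $\ell\nmid q$, by computing one coefficient of an Euler characteristic. The computation rests on the fact that the antipode of the ring of symmetric functions commutes with the Frobenius twist.

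\medskip
\noindent\emph{Key words:} Alvis--Curtis duality; Mullineux involution; symmetric function; $q$-Schur algebra

\noindent\emph{Mathematics Subject Classification:} 20C33; 20C20; 05E05
\end{abstract}

\section{Introduction}

Twisting by the sign character permutes the simple modules of a symmetric group. On labels, this permutation is conjugation of partitions in characteristic zero. In characteristic $\ell$ it is the involution $\Mull_\ell$ of the $\ell$-regular partitions, whose combinatorial description was predicted by Mullineux~\cite{Mu} and established by Ford--Kleshchev~\cite{FK}. Hecke algebras at roots of unity provide an involution $\Mull_d$ for every integer $d>1$, see~\cite{Br}.

For $G=\GL_n(q)$, the role of the sign twist is played by the Alvis--Curtis duality $\mathsf{D}_G$. In characteristic $\ell\nmid q$ it sends a simple module $S$ to a complex, whose cohomology may have many composition factors. Following Chuang--Rouquier~\cite{ChRo}, one denotes by $\mathsf{d}_G(S)$ the only one with the same cuspidal depth as $S$.

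Let $e$ be the least positive integer such that $\ell$ divides $1+q+\cdots+q^{e-1}$. Dudas and Jacon combined $\Mull_e$ and $\Mull_\ell$ into an involution $\Mull_{e,\ell}$ of the set of all partitions, recalled in Section~\ref{sec:partitions}. Our aim is to give a short proof of their main result \cite[Theorem~1.1]{DuJa}.

\begin{Theorem}[Dudas--Jacon]\label{thm:intro}
For every prime $\ell\nmid q$, the simple unipotent modules $S(\lambda)$ of $G=\GL_n(q)$ in characteristic $\ell$ satisfy
\[\mathsf{d}_G(S(\lambda))\simeq S(\Mull_{e,\ell}(\lambda)).\]
\end{Theorem}

The proof in \cite{DuJa} constructs an isomorphism of functors which intertwines $\mathsf{D}_G$ with a duality complex for the endomorphism algebra of an induced cuspidal module. It requires a coherence argument for the differentials, the structure of that algebra and of its parabolic subalgebras, a reduction to a Levi subgroup, and a theorem of Linckelmann--Schroll on the cohomology of the Hecke algebra complex.

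None of these steps is needed here. To recognize $\mathsf{d}_G(S)$, it is enough to find a simple module of the right depth with a non-zero coefficient in the Euler characteristic of $\mathsf{D}_G(S)$. Both conditions can be read from the symmetric function attached to a module. The depth is one less than the largest number of variables in a monomial, and the duality is, up to sign, the substitution $p_r\mapsto-p_r$ on power sums. This substitution commutes with the Frobenius twist $p_r\mapsto p_{dr}$, so it can be applied to each factor in Steinberg's tensor product theorem separately.

We quote three classical facts on $q$-Schur algebras, stated in Section~\ref{sec:schur}: the Dipper--James theorem, the tensor product theorem, and the basic properties of the Schur functor. They do not involve the duality, and they replace the tensor product theorem and classification of Harish-Chandra series of Dipper--Du~\cite{DiDu}, which are quoted in~\cite{DuJa}. From \cite{DuJa} itself we take only definitions.

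The closest earlier work is that of Ackermann--Schroll \cite[Theorems~3.2 and~4.1]{AS}, see also \cite[Section~2]{ST}. They expressed the duality on the Grothendieck group in terms of the decomposition matrix, and found $\Mull_e$ in the entries indexed by $e$-regular partitions. We start from their point of view, and rederive the $e$-regular case in~\eqref{eq:regular}. M\'inguez--S\'echerre~\cite{MS} also work in Grothendieck groups, for finite and $p$-adic groups, and isolate the term with the same cuspidal support by means of functors to Hecke algebras. Two of our ingredients have known counterparts for strict polynomial functors: Koszul--Ringel duality commutes with the Frobenius twist up to a shift \cite{Cha,To}, and the count made in Proposition~\ref{prop:depth} gives the polynomial degree of a simple functor \cite[Corollary~4.15]{Po}. For the related involutions attached to Cherednik algebras, see~\cite{GJN,Lo}.

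Section~\ref{sec:duality} recalls the definition of $\mathsf{d}_G$ and the effect of the duality on ordinary characters. In Section~\ref{sec:unip} we pass to symmetric functions, compute the depth (Proposition~\ref{prop:depth}) and the relevant coefficient (Proposition~\ref{prop:coeff}), and deduce the theorem.

\section{The duality for general linear groups}\label{sec:duality}

This section contains the definitions and the facts from ordinary character theory that we shall use.

\subsection{Notation}

Let $G=\GL_n(q)$ with $n\geq1$, let $\ell\nmid q$ be a prime, and let $k=\overline{\mathbb{F}}_\ell$. Other fields of characteristic $\ell$ are treated at the end of the proof of Theorem~\ref{thm:main}. The class of a module or bounded complex $V$ in the Grothendieck group $K_0(kG)$ is written $[V]$, and the conjugate of a partition $\lambda$ is written $\lambda^t$.

For $r\geq0$, let $\mathcal{L}_r$ be the set of block diagonal subgroups
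\[L=\GL_{n_0}(q)\times\cdots\times\GL_{n_r}(q),\qquad n_0+\cdots+n_r=n,\quad n_i>0.\]
Since $\ell\nmid q$, Harish-Chandra induction $\HC_L^G$ and restriction $\rHC_L^G$ are exact and commute with reduction modulo~$\ell$.

\subsection{The involution $\mathsf{d}_G$}

The \emph{Alvis--Curtis dual} $\mathsf{D}_G(V)$ of a $kG$-module $V$ is a complex with term $\bigoplus_{L\in\mathcal{L}_r}\HC_L^G\,\rHC_L^G(V)$ in degree $-r$, see \cite{CaRi,DL}. We will not need its differential, but only its class
\begin{equation}\label{eq:euler}
[\mathsf{D}_G(V)]=\sum_i(-1)^i\big[H^i(\mathsf{D}_G(V))\big]=\sum_{r\geq0}(-1)^r\sum_{L\in\mathcal{L}_r}\big[\HC_L^G\,\rHC_L^G(V)\big].
\end{equation}
This formula defines an endomorphism of $K_0(kG)$, again denoted by $\mathsf{D}_G$.

The \emph{cuspidal depth} of a simple module $S$ is the largest $s$ such that $\rHC_L^G(S)\neq0$ for some $L\in\mathcal{L}_s$. For such an $L$, any simple submodule $X$ of $\rHC_L^G(S)$ is cuspidal and $S$ is a quotient of $\HC_L^G(X)$, so this agrees with the definition by cuspidal pairs. By definition, $\mathsf{d}_G(S)$ is the unique composition factor of $\bigoplus_iH^i(\mathsf{D}_G(S))$ of depth $s$. That there is exactly one such factor is due to Chuang--Rouquier~\cite{ChRo}; for unipotent modules we recover this in Remark~\ref{rem:unique}.

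\subsection{Unipotent characters}\label{sec:ordinary}

Let $\chi_\lambda$ be the unipotent character of $G$ corresponding to the irreducible character of $\mathfrak{S}_n$ labelled by $\lambda$, so that $\chi_{(n)}=1$, and let $\overline{\chi}_\lambda\in K_0(kG)$ be its reduction modulo $\ell$. The correspondence turns $\HC_L^G$ and $\rHC_L^G$ into induction and restriction for the Young subgroup $W_L=\mathfrak{S}_{n_0}\times\cdots\times\mathfrak{S}_{n_r}$, see \cite[\S70]{CuRe}. Restricting a character to $W_L$ and inducing it back multiplies it by $\operatorname{Ind}_{W_L}^{\mathfrak{S}_n}1$. Solomon's formula \cite[\S66]{CuRe} states that $\sum_r(-1)^r\sum_{L\in\mathcal{L}_r}\operatorname{Ind}_{W_L}^{\mathfrak{S}_n}1=(-1)^{n-1}\mathrm{sgn}$, whence the well-known identity
\begin{equation}\label{eq:ordinary}
\mathsf{D}_G(\overline{\chi}_\lambda)=(-1)^{n-1}\,\overline{\chi}_{\lambda^t}.
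\end{equation}

\section{Unipotent modules and symmetric functions}\label{sec:unip}

In this section we prove Theorem~\ref{thm:intro}. We treat two parameters $u\in k^\times$ at once: throughout, the pair $(u,d)$ is either $(q,e)$ or $(1,\ell)$. The two cases coincide when $\ell$ divides $q-1$.

\subsection{Partitions and Mullineux involutions}\label{sec:partitions}

We write $\lambda\sqcup\mu$ for the union of two partitions as multisets of parts, and $\nu^d$ for the union of $d$ copies of $\nu$. A partition is \emph{$d$-regular} if all its multiplicities are less than $d$.

The Hecke algebra $\mathcal{H}_u(\mathfrak{S}_m)$ over $k$, with quadratic relations $(T_i-u)(T_i+1)=0$, has Specht modules $\Sp(\tau)$ indexed by the partitions of $m$. Its simple modules are the heads $D(\mu)$ of the $\Sp(\mu)$ with $\mu$ $d$-regular. The \emph{Mullineux involution} is defined by $\alpha^*D(\mu)\simeq D(\Mull_d(\mu))$, where $\alpha$ is the automorphism $T_i\mapsto-uT_i^{-1}$. For a generic parameter $\alpha^*$ exchanges $\Sp(\tau)$ and $\Sp(\tau^t)$. After specialization, $\alpha^*\Sp(\tau)$ and $\Sp(\tau^t)$ therefore have the same composition factors, that is,
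\begin{equation}\label{eq:specht}
[\Sp(\tau^t):D(\Mull_d(\mu))]=[\Sp(\tau):D(\mu)].
\end{equation}

Dividing multiplicities by $d$, one writes any partition uniquely as $\lambda=\mu\sqcup\nu^d$ with $\mu$ $d$-regular. Repeated division by $\ell$ then gives
\[\lambda=\lambda_{(-1)}\sqcup\bigsqcup_{i\geq0}(\lambda_{(i)})^{d\ell^i},\]
where $\lambda_{(-1)}=\mu$ and the other $\lambda_{(i)}$ are $\ell$-regular. We set
\[\Mull_{d,\ell}(\lambda)=\Mull_d(\lambda_{(-1)})\sqcup\bigsqcup_{i\geq0}\Mull_\ell(\lambda_{(i)})^{d\ell^i}\qquad\text{and}\qquad w_d(\lambda)=\sum_{i\geq-1}|\lambda_{(i)}|.\]
The first formula is the \emph{generalized Mullineux involution} of \cite{DuJa}. It preserves the size of each $\lambda_{(i)}$, hence also $w_d$. For $\lambda=\mu\sqcup\nu^d$ as above, the definitions give
\begin{equation}\label{eq:recursion}
\Mull_{d,\ell}(\lambda)=\Mull_d(\mu)\sqcup\Mull_{\ell,\ell}(\nu)^d\qquad\text{and}\qquad w_d(\lambda)=|\mu|+w_\ell(\nu).
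\end{equation}

\subsection{Characters of $q$-Schur algebras}\label{sec:schur}

Let $\Lambda=\bigoplus_m\Lambda_m$ be the ring of symmetric functions in $x_1,x_2,\ldots$, with Schur functions $s_\lambda$ and power sums $p_r$, see \cite[Chapter~I]{Mac}. Let $\sigma$ be the antipode, that is, the ring automorphism $s_\lambda\mapsto(-1)^{|\lambda|}s_{\lambda^t}$, and let $\psi_a$ be the ring endomorphism $x_i\mapsto x_i^a$, for $a\geq1$. We have $\sigma(p_r)=-p_r$ and $\psi_a(p_r)=p_{ar}$. Since the $p_r$ generate $\mathbb{Q}\otimes\Lambda$,
\begin{equation}\label{eq:commute}
\sigma\circ\psi_a=\psi_a\circ\sigma.
\end{equation}

Let $f_\lambda^u\in\Lambda_{|\lambda|}$ be the formal character of the simple module of highest weight $\lambda^t$ for the $u$-Schur algebra over $k$, or equivalently for quantum $\GL_N$ with parameter $u$, where $N\geq|\lambda|$ is arbitrary \cite{Do}. Its coefficients are dimensions of weight spaces, so they are non-negative. The $f^u_\lambda$ form a basis of $\Lambda$, unitriangular with respect to the characters $s_{\lambda^t}$ of the Weyl modules. We write $[g:f_\lambda^u]$ for the coordinates of $g\in\Lambda$ in this basis. We use the following standard facts.

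\begin{itemize}
\item[(A)] \emph{The Dipper--James theorem} (\cite{DiJa}, see also \cite[Section~3.5]{BDK}). For every partition $\tau$ of $n$,
\[\overline{\chi}_\tau=\sum_{|\lambda|=n}[s_{\tau^t}:f_\lambda^q]\,[S(\lambda)].\]

\item[(B)] \emph{Steinberg's tensor product theorem}, classical for $u=1$ and quantum otherwise (\cite[Section~3.2]{Do}, \cite[Section~1.3]{BDK}). If $\mu$ is $d$-regular and $\nu$ is any partition, then
\[f^u_{\mu\sqcup\nu^d}=f^u_\mu\cdot\psi_d(f^1_\nu).\]
In terms of highest weights, $(\mu\sqcup\nu^d)^t=\mu^t+d\nu^t$ and $\mu^t$ is $d$-restricted.

\item[(C)] \emph{The Schur functor} (\cite[Sections~4.3 and~4.4]{Do}). If $\mu$ is a $d$-regular partition of $m$, then the monomial $x_1\cdots x_m$ occurs in $f_\mu^u$, and $[s_{\tau^t}:f_\mu^u]=[\Sp(\tau):D(\mu)]$ for every partition $\tau$ of $m$.
\end{itemize}

By (A), the $\overline{\chi}_\tau$ form a basis of the subgroup of $K_0(kG)$ spanned by the $[S(\lambda)]$. We define an isomorphism $\ch$ from this subgroup to $\Lambda_n$ by $\ch\overline{\chi}_\tau=s_{\tau^t}$. Then (A) and \eqref{eq:ordinary} give
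\begin{equation}\label{eq:dictionary}
\ch[S(\lambda)]=f_\lambda^q\qquad\text{and}\qquad\ch[\mathsf{D}_G(S(\lambda))]=-\sigma(f_\lambda^q).
\end{equation}

\subsection{Cuspidal depth}

The next formula is known, as it follows from the classification of Harish-Chandra series in \cite{DiDu}. We obtain it directly by counting variables.

\begin{Proposition}\label{prop:depth}
The module $S(\lambda)$ has cuspidal depth $w_e(\lambda)-1$.
\end{Proposition}

\begin{proof}
Let $L\in\mathcal{L}_r$ have blocks of sizes $n_0,\ldots,n_r$. Under the Frobenius characteristic map, restriction to $W_L$ evaluates a symmetric function on the union of $r+1$ disjoint sets of variables and takes the component of multidegree $(n_0,\ldots,n_r)$, see \cite[Sections~I.5 and~I.7]{Mac}. Restriction commutes with the sign twist. Hence, by Section~\ref{sec:ordinary}, the same rule describes $\rHC_L^G$ when we apply $\ch$ to $G$ and to each factor of $L$. A module is zero exactly when its class is zero, so $\rHC_L^G(S(\lambda))\neq0$ for some $L\in\mathcal{L}_r$ if and only if some monomial of $f_\lambda^q$ involves at least $r+1$ distinct variables.

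Iterating (B) gives
\[f_\lambda^q=f^q_{\lambda_{(-1)}}\prod_{i\geq0}\psi_{e\ell^i}\big(f^1_{\lambda_{(i)}}\big).\]
The maps $\psi_a$ do not change the number of variables in a monomial. Thus a monomial of the factor indexed by $i\geq-1$ involves at most $|\lambda_{(i)}|$ variables, and by (C) this bound is attained. By symmetry we can attain these bounds on disjoint sets of variables. No cancellation occurs in the product, since all coefficients are non-negative. The largest number of variables in a monomial of $f^q_\lambda$ is therefore $w_e(\lambda)$.
\end{proof}

\subsection{Determination of $\mathsf{d}_G(S(\lambda))$}

It remains to compute one coordinate of $\sigma(f^q_\lambda)$.

\begin{Proposition}\label{prop:coeff}
For every partition $\lambda$ we have $\big[\sigma(f_\lambda^u):f^u_{\Mull_{d,\ell}(\lambda)}\big]=(-1)^{w_d(\lambda)}$.
\end{Proposition}

\begin{proof}
We argue by induction on $|\lambda|$, for both values of $(u,d)$ together. The case $\lambda=\varnothing$ is trivial. Otherwise write $\lambda=\mu\sqcup\nu^d$ with $\mu$ $d$-regular, so that $|\nu|<|\lambda|$.

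For every $g\in\Lambda_{|\mu|}$ we have $[\sigma(g):f^u_{\Mull_d(\mu)}]=(-1)^{|\mu|}[g:f_\mu^u]$. Indeed, both sides are linear in $g$, and for $g=s_{\tau^t}$ the equality is \eqref{eq:specht}, by~(C). Taking $g=f_\mu^u$ yields
\begin{equation}\label{eq:regular}
\big[\sigma(f_\mu^u):f^u_{\Mull_d(\mu)}\big]=(-1)^{|\mu|}.
\end{equation}

By (B), $\Lambda$ is a free module over its subring $\psi_d(\Lambda)$, with basis the $f_\rho^u$ for $\rho$ $d$-regular. Let $c\colon\Lambda\to\psi_d(\Lambda)$ be the coordinate along $f^u_{\Mull_d(\mu)}$ in this basis. The map $c$ is $\psi_d(\Lambda)$-linear, and explicitly
\begin{equation}\label{eq:c}
c(g)=\sum_\kappa\big[g:f^u_{\Mull_d(\mu)\sqcup\kappa^d}\big]\,\psi_d(f^1_\kappa),
\end{equation}
where $\kappa$ runs over all partitions. If $g\in\Lambda_{|\mu|}$, only $\kappa=\varnothing$ contributes, so $c(\sigma(f^u_\mu))=(-1)^{|\mu|}$ by \eqref{eq:regular}. Now (B) and \eqref{eq:commute} give
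\[c\big(\sigma(f_\lambda^u)\big)=c\big(\sigma(f_\mu^u)\cdot\psi_d(\sigma(f_\nu^1))\big)=(-1)^{|\mu|}\,\psi_d\big(\sigma(f_\nu^1)\big).\]
Comparing with \eqref{eq:c}, we find that for every $\kappa$
\[\big[\sigma(f_\lambda^u):f^u_{\Mull_d(\mu)\sqcup\kappa^d}\big]=(-1)^{|\mu|}\big[\sigma(f_\nu^1):f^1_\kappa\big].\]
For $\kappa=\Mull_{\ell,\ell}(\nu)$ the right-hand side is $(-1)^{|\mu|+w_\ell(\nu)}$ by induction, and \eqref{eq:recursion} completes the proof.
\end{proof}

The two propositions together give Theorem~\ref{thm:intro}.

\begin{Theorem}\label{thm:main}
Let $\lambda$ be a partition of $n$ and let $s$ be the cuspidal depth of $S(\lambda)$. Then $S(\Mull_{e,\ell}(\lambda))$ has depth $s$, and its coefficient in $[\mathsf{D}_G(S(\lambda))]$ is $(-1)^s$. Consequently
\[\mathsf{d}_G(S(\lambda))\simeq S(\Mull_{e,\ell}(\lambda)).\]
The same holds with $k$ replaced by any field of characteristic $\ell$.
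\end{Theorem}

\begin{proof}
Since $\Mull_{e,\ell}$ preserves $w_e$, both modules have depth $s=w_e(\lambda)-1$ by Proposition~\ref{prop:depth}. By \eqref{eq:dictionary} and Proposition~\ref{prop:coeff}, the coefficient is $-(-1)^{w_e(\lambda)}=(-1)^s$. It is non-zero, so \eqref{eq:euler} shows that $S(\Mull_{e,\ell}(\lambda))$ is a composition factor of the cohomology of $\mathsf{D}_G(S(\lambda))$. Having depth $s$, it is $\mathsf{d}_G(S(\lambda))$.

The unipotent characters of $G$ are integer-valued, and by (A) so are the Brauer characters of the $S(\lambda)$. Each $S(\lambda)$ therefore comes from an absolutely simple $\mathbb{F}_\ell G$-module. Extension of scalars commutes with $\HC_L^G$ and $\rHC_L^G$ and preserves the multiplicities of absolutely simple modules, which gives the last assertion.
\end{proof}

\begin{Example}
Let $e=2$, $\ell=3$ and $\lambda=(3,3)$. Then $f^q_\lambda=\psi_2(f^1_{(3)})=\psi_2(s_{(1^3)})$. In characteristic~$3$ we have $s_{(3)}=f^1_{(2,1)}+f^1_{(1^3)}$, so $-\sigma(f_\lambda^q)=\psi_2(s_{(3)})=f^q_{(2,2,1,1)}+f^q_{(1^6)}$. Thus
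\[[\mathsf{D}_G(S(3,3))]=[S(2,2,1,1)]+[S(1^6)].\]
The second term is cuspidal. The first has depth $2$, as does $S(3,3)$, and its label is $\Mull_{2,3}(3,3)=(2,1)^2$.
\end{Example}

\begin{Remark}\label{rem:unique}
The uniqueness implicit in the definition of $\mathsf{d}_G(S(\lambda))$ was not used to prove the first assertion of Theorem~\ref{thm:main}, and it can be recovered from that assertion. By Cabanes--Rickard~\cite{CaRi}, $\mathsf{D}_G$ is a derived self-equivalence with $\mathsf{D}_G\HC_L^G\simeq\HC_L^G\mathsf{D}_L[s]$ for $L\in\mathcal{L}_s$. Taking adjoints gives $\rHC_L^G\mathsf{D}_G\simeq\mathsf{D}_L\rHC_L^G[s]$. The module $\rHC_L^G(S(\lambda))$ is killed by every proper Harish-Chandra restriction, so $\mathsf{D}_L$ fixes it. Hence the total cohomology $H$ of $\mathsf{D}_G(S(\lambda))$ satisfies $\rHC_L^G(H)\simeq\rHC_L^G(S(\lambda))$.

The function $\delta(V)=\sum_{L\in\mathcal{L}_s}\dim\rHC_L^G(V)$ is additive, non-negative, and positive on simple modules of depth at least $s$. Since $S(\Mull_{e,\ell}(\lambda))$ occurs in $H$,
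\[\delta\big(S(\Mull_{e,\ell}(\lambda))\big)\leq\delta(H)=\delta(S(\lambda)).\]
Exchanging $\lambda$ and $\Mull_{e,\ell}(\lambda)$ forces equality. So $S(\Mull_{e,\ell}(\lambda))$ occurs in $H$ exactly once, and every other composition factor has depth less than $s$.
\end{Remark}

\end{document}
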